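\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\title[Specialization of $\mathrm{PPV}$-groups]{Specialization of parameterized differential Galois groups and of their unipotent radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a specialization theorem for the parameterized Picard-Vessiot group $H$ of a linear differential system with rational function coefficients, of any order and with any number of parameters. For a value $c$ of the parameters, we compare $H$ with the Galois group of all the Taylor coefficients of the solutions at $c$. We show that the latter group has the same unipotent radical as the group of formal power series points of $H$, unless $c$ lies on a fixed hypersurface or one of finitely many non-constant algebraic functions takes an integer value at $c$. Thus any loss of transcendence degree occurs already at order zero. We deduce a Hilbert irreducibility theorem: for a Zariski-dense set of $c$, even over $\Qb$, every algebraic relation among the derivatives of all orders at $c$ follows from the generic differential relations. At the excluded values, algebraic independence of the Taylor coefficients is undecidable in general.
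\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a system of linear differential equations
\begin{equation}\label{system}\delta_xY=AY,\qquad A\in\gl_n(K),\end{equation}
where $K:=F(x)$, $F:=C(t_1,\dots,t_m)$, and $C$ is an algebraically closed field of characteristic zero. Let $\Pi:=\{\partial_1,\dots,\partial_m\}$ be the derivations with respect to the parameters $t=(t_1,\dots,t_m)$. The parameterized Picard-Vessiot ($\mathrm{PPV}$) theory of Cassidy and Singer \cite{CS} attaches to \eqref{system} a linear differential algebraic group $H$. It encodes the algebraic relations over $K$ among the entries of a fundamental matrix $Y$ and of all its derivatives $\partial^\alpha Y$. There are algorithms that compute $H$ for equations of order two \cite{Dre,Arr}, for equations of order three \cite{MO}, and for several classes of higher order \cite{MOSa,MOSb,HMO}. As Arreche's paper \cite{Arr} illustrates, the unipotent radical $R_u(H)$ is the main difficulty, because one has to control derivatives of all orders at once.

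These results treat the parameters as indeterminates. The functions met in applications have numerical parameters $c\in C^m$, and one would like to know what $H$ says about the functions $\partial^\alpha Y(x,c)$. Set
\begin{align*}
d_N&:=\trdeg_KK\bigl(\partial^\alpha Y(x,t):|\alpha|\le N\bigr),\\
d_N(c)&:=\trdeg_{C(x)}C(x)\bigl(\partial^\alpha Y(x,c):|\alpha|\le N\bigr).
\end{align*}
For fixed $N$, comparing these numbers is a question about ordinary Picard-Vessiot ($\mathrm{PV}$) groups in families. Following work of Goldman \cite{Gol}, Katz \cite{Kat}, Singer \cite{Sin} and Hrushovski \cite{Hru}, Feng and Wibmer \cite{FW} proved that the $\mathrm{PV}$-group is preserved on a Zariski-dense set of specializations. Hence $d_N(c)=d_N$ on a dense set. But this set depends on $N$ and is usually not open, so for countable $C$ the intersection over all $N$ could a priori be empty. To our knowledge, the existence of even one $c\in\Qb^m$ that works for all $N$ was not known for general systems over $\Qb$.

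We answer the question with no hypothesis on $n$, $m$, $H$, or the singularities of \eqref{system}. Theorem~\ref{main} states that the unipotent radical specializes at every point outside a hypersurface that satisfies two conditions on the unprolonged system (Definition~\ref{good}). At such a point,
\begin{equation}\label{defect}d_N-d_N(c)=d_0-d_0(c)\qquad\text{for all }N\ge0.\end{equation}
Off the hypersurface, the two conditions can fail only where one of finitely many non-constant algebraic functions takes an integer value. They do not require the $\mathrm{PV}$-group to be preserved, and they can hold when it collapses to a finite group. When the $\mathrm{PV}$-group is also preserved, so is all of $H$. This gives a Hilbert irreducibility theorem for $\mathrm{PPV}$-groups (Corollary~\ref{hilbert}). In particular, differential transcendence in the parameters implies algebraic independence of all the Taylor coefficients at a dense set of algebraic points.

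We do not give the hypersurface explicitly. For systems with contiguity relations, such as hypergeometric systems, it can be dispensed with (Corollary~\ref{contiguous}). Through the Siegel-Shidlovskii theorem, \eqref{defect} also yields transcendence degrees of values of parameter derivatives of $E$-functions (Corollary~\ref{values}). Such derivatives were studied for particular equations by Mahler \cite{Mah} and V\"a\"an\"anen \cite{Vaa}. In \S\ref{examples} we give examples, and show that no algorithm can describe what happens at all the excluded points.

The plan of the proof is modeled on Serre's use of the Frattini subgroup to extend Hilbert's irreducibility theorem to $\ell$-adic Lie extensions \cite[\S10.6]{Ser}. The estimates at finite order are of the kind used in \cite{Sin,Hru,FW}. The new difficulty is that the infinite-dimensional group to be attained varies with $c$, so the Frattini argument has to be uniform in $c$. This is done in Lemma~\ref{uniform}. There we use Shirshov's height theorem \cite{Shi} to describe the closed Lie algebra generated by finitely many matrices of power series by a system of linear partial differential equations.

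\section{Preliminaries}

We refer to \cite{vdPS} for Picard-Vessiot theory. Fix a point $x_0\in C$ that is not a pole of $A$, and let $Y\in\GL_n(F[[x-x_0]])$ be the solution of \eqref{system} with $Y(x_0)=1$. Unless we say otherwise, fundamental matrices are normalized in this way, and Galois groups act by $Y\mapsto Yg$.

We use two standard facts in characteristic zero. A linear algebraic group $G$ is the semidirect product of $R_u(G)$ and a reductive subgroup. A closed subgroup of a unipotent group $U$ that maps onto $U^\ab:=U/[U,U]$ equals $U$, and likewise for Lie subalgebras.

\subsection{Prolongations and the $\mathrm{PPV}$-group}\label{prolong}
Let $\tau=(\tau_1,\dots,\tau_m)$ be new variables. For a matrix $Z$ over a $\Pi$-ring, put
\[j_NZ:=\sum_{|\alpha|\le N}\partial^\alpha Z\,\frac{\tau^\alpha}{\alpha!}\pmod{(\tau)^{N+1}}.\]
The equation $\delta_x(j_NY)=(j_NA)(j_NY)$ is a linear system over $K$, the $N$th \emph{prolongation} of \eqref{system}. Its $\mathrm{PV}$-group $G_N$ is an algebraic $F$-subgroup of $\GL_n(F[\tau]/(\tau)^{N+1})$ of dimension $d_N$. The truncation $G_{N+1}\to G_N$ is surjective with unipotent kernel.

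Let $H$ be the $\mathrm{PPV}$-group of \eqref{system} over a $\Pi$-closed extension of $F$. By \cite[Prop.~3.6(2)]{CS}, applied to the prolongation, $G_N$ is the Zariski closure of $j_NH$. So the ideal of $G_N$ consists of the differential polynomials of order at most $N$ that vanish on $H$. Their linear parts at the identity, for all $N$, form a left $F[\Pi]$-submodule $I\subseteq F[\Pi]^{n^2}$. The elements of $I$ of order at most $N$ form the annihilator $I_N$ of $\Lie G_N$.

By the Ritt-Raudenbush basis theorem and the noetherianity of $F[\Pi]$, we may fix $s$ such that $H=\{g\mid j_sg\in G_s\}$ and $I_s$ generates $I$. Let $P$ be a matrix over $C[t][\Pi]$ whose rows form a basis of $I_s$.

\subsection{Specializations}\label{spec}
We say that a statement holds for \emph{almost all} $c\in C^m$ if it holds outside the zero set of a nonzero polynomial $f\in C[t]$. Write $\cO_c:=C[[t-c]]$, with maximal ideal $\mathfrak m_c$. The \emph{$N$-jets} of a set of vectors or matrices over $\cO_c$ are their classes modulo $\mathfrak m_c^{N+1}$.

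Any finite subset of $\bar F$ lies in a subring $B$ that is finite and \'etale over some $C[t,1/f]$. For $f(c)\ne0$ we choose a $C[t]$-homomorphism $B\to\cO_c$. In this way elements, systems, algebraic groups and representations defined over $\bar F$ have expansions and specializations at almost all $c$. We write $G_c$ for the fiber of a group $G$. Ranks, dimensions, kernels and images commute with specialization for almost all $c$, provided that only finitely many objects are involved. In particular, we use this for only finitely many $N$.

We say that $A$ is \emph{defined at $c$} if its denominators do not vanish identically in $x$ at $t=c$. The $N$th prolongation then specializes to a system over $C(x)$. Its $\mathrm{PV}$-group $\Gamma_{N,c}\subseteq\GL_n(\cO_c/\mathfrak m_c^{N+1})$ has dimension $d_N(c)$. (If $x_0$ becomes singular, use another base point; the dimension does not depend on it.) The Galois group of the full Taylor expansion is the pro-algebraic group over $C$
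\[\Gamma_c:=\varprojlim\Gamma_{N,c}\subseteq\GL_n(\cO_c).\]
We compare it with the group of formal solutions of the defining equations of $H$, which makes sense for almost all $c$:
\[H_c:=\{g\in\GL_n(\cO_c)\mid j_sg\in G_s(\cO_c)\}.\]
The same formula with coefficients in arbitrary $C$-algebras defines an affine group scheme, which is reduced by Cartier's theorem. Its Lie algebra is
\[\h_c:=\{X\in\gl_n(\cO_c)\mid PX=0\}.\]
The $N$-jets of $H_c$ form an algebraic group $H_{N,c}$, and $\Lie H_{N,c}$ consists of the $N$-jets of $\h_c$. The unipotent radical of a closed subgroup of $\GL_n(\cO_c)$ is the preimage of the unipotent radical of its image in $\GL_n(C)$.

We also use the generic point $\eta:=(t_1,\dots,t_m)\in\bar F^m$. Here $\cO_\eta=\bar F[[\tau]]$ is a $C[t]$-algebra through $t\mapsto t+\tau$. Since the rows of $P$ generate $I$, Taylor's formula gives
\begin{equation}\label{generic}\h_\eta=\varprojlim\,(\Lie G_N)\otimes_F\bar F.\end{equation}

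\section{Main result}

\subsection{Specialization at finite order}
We need two facts about a single system $\delta_xZ=A'Z$ over $\bar F(x)$, nonsingular at $x_0$, with $\mathrm{PV}$-group $G$. The first is the specialization theorem of Feng and Wibmer \cite[Thm.~B and its version for torsors]{FW}: \emph{the points $c$ at which the specialized system has $\mathrm{PV}$-group $G_c$ are Zariski-dense.} The second is a form of the classical inclusion of the special group in the generic one.

\begin{lem}[cf.~\cite{Gol}, {\cite[\S2.4]{Kat}}]\label{inclusion}
For almost all $c$, the Galois group of the Taylor expansion of $Z$ at $c$ is contained in $G(\cO_c)$. In particular, the $\mathrm{PV}$-group of the specialized system is contained in $G_c$.
\end{lem}

\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of the line through a vector $w_0$ in a tensor construction $T$. Normalize one coordinate of $w_0$ to be $1$, and let $\phi$ be the same coordinate of $T(Z)w_0$. Then
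\begin{equation}\label{chevalley}T(Z)w_0=\phi w,\end{equation}
where $w$ is fixed by $G$, and hence has entries in $\bar F(x)$. For almost all $c$ this identity can be expanded at $(x_0,c)$, where $\phi$ is a unit. If an automorphism $\sigma$ sends $Z$ to $Zg$, applying it to \eqref{chevalley} gives $T(g)w_0=\sigma(\phi)\phi^{-1}w_0$. Hence $g\in G(\cO_c)$.
\end{proof}

\subsection{Specialization at all orders}
Both of our conditions on $c$ concern the adjoint system $\delta_xZ=AZ-ZA$. An \emph{exponent} is a class $\rho\in\bar F/\mathbb Z$ such that this system has a nonzero formal solution in $z^\rho\gl_n(\bar F((z)))$, where $z$ is a local coordinate at some point of $\mathbb P^1(\bar F)$. Equivalently, the rank one module defined by $z^\rho$ is a composition factor of the formal module at that point \cite[Ch.~3]{vdPS}. There are finitely many exponents, and they are permuted by $\mathrm{Gal}(\bar F/F)$. At a regular singular point they are the differences of the usual exponents of \eqref{system}.

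\begin{defn}\label{good}
A point $c$ is \emph{non-resonant} if no non-constant exponent takes an integer value at $c$. It is \emph{non-degenerate} if the adjoint representation of $\Gamma_{0,c}$ on $\gl_n(C)$ has as many composition factors as that of $G_0$ on $\gl_n(\bar F)$, counted both with and without multiplicity.
\end{defn}

Let $W_1,\dots,W_l$ be the distinct composition factors of $\gl_n(\bar F)$ under $G_0$. For almost all $c$, non-degeneracy means that the $\Gamma_{0,c}$-modules $W_{i,c}$ are irreducible and pairwise non-isomorphic.

\begin{thm}[Main result]\label{main}
There exist a nonzero $f\in C[t]$, an integer $N_0$, and a finite set $\mathcal E\subset\bar F\setminus C$ with the following properties. For every $c\in C^m$ with $f(c)\ne0$, we have $\Gamma_c\subseteq H_c$, and:
\begin{enumerate}
\item[(i)] If $d_{N_0}(c)=d_{N_0}$, then $d_N(c)=d_N$ for all $N$.
\item[(ii)] If $c$ is non-resonant and non-degenerate, then $R_u(\Gamma_c)=R_u(H_c)$, and \eqref{defect} holds.
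\item[(iii)] If $c$ is non-resonant and $\Gamma_{0,c}=G_{0,c}$, then $\Gamma_c=H_c$.
\item[(iv)] If $\rho(c)\notin\mathbb Z$ for each $\rho\in\mathcal E$, then $c$ is non-resonant and non-degenerate.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{inclusion}, applied to the $s$th prolongation, gives $\Gamma_c\subseteq H_c$. By Lemma~\ref{jets} and \eqref{generic}, for almost all $c$ we have $\dim H_{N,c}=d_N$ for all $N$ simultaneously. If $\Gamma_c\supseteq R_u(H_c)$, then $\Gamma_c$ is the full preimage of $\Gamma_{0,c}$ in $H_c$, and \eqref{defect} follows.

By Lemma~\ref{frattini}, there is an $N_0$ such that this inclusion holds as soon as $\Gamma_{N_0,c}\supseteq R_u(H_{N_0,c})$. This proves (i). Under the hypotheses of (ii), Lemma~\ref{finitelevel} with $N=N_0$ gives $R_u(\Gamma_{N_0,c})=R_u(H_{N_0,c})$, and (ii) follows. Under those of (iii), the point $c$ is non-degenerate by Lemma~\ref{degenerate}. Since $\Gamma_{0,c}\subseteq H_{0,c}\subseteq G_{0,c}$, (iii) follows from (ii). Finally, let $\mathcal E$ consist of the set given by Lemma~\ref{degenerate} and representatives of the non-constant exponents.
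\end{proof}

\begin{cor}[Hilbert irreducibility]\label{hilbert}
There are finitely many $\Pi$-algebraic relations $p_1,\dots,p_k$ satisfied by $Y$ over $K$, and a Zariski-dense set of $c\in C^m$, such that $\Gamma_c=H_c$ and:
\begin{enumerate}
\item[(i)] With $\det Y$ inverted, the ideal of algebraic relations over $C(x)$ among the entries of all the $\partial^\alpha Y(x,c)$ is generated by the $\partial^\beta p_i$, evaluated at $t=c$.
\item[(ii)] For each tuple $y$ of entries of $Y$ and each $N$, the derivatives of $y$ of order at most $N$ have the same transcendence degree over $K$ as their values at $t=c$ have over $C(x)$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the theorem of Feng and Wibmer to the direct sum of \eqref{system} and the equations $\delta_xy=\rho y/x$, where $\rho$ runs over representatives of the non-constant exponents. We obtain a dense set of $c$ with $\Gamma_{0,c}=G_{0,c}$ and all $\rho(c)\notin\mathbb Q$. After removing a hypersurface, $\Gamma_c=H_c$ on this set by Theorem~\ref{main}(iii).

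For (i), write \eqref{chevalley} for the $s$th prolongation, with $w_0$ defined over $F$. Let the $p_i$ be the coordinates of $T(j_sZ)w_0\wedge w$, where $Z$ is now a matrix of $\Pi$-indeterminates. Extend scalars to the field generated over $C(x)$ by all the $\partial^\alpha Y(x,c)$, and substitute $Z=Yg$. The equations $p_i=0$ become $T(j_sg)w_0\wedge w_0=0$, so their Taylor coefficients at $c$ define the scheme $YH_c$. By the torsor theorem, the ideal of all relations defines $Y\Gamma_c$. Hence the two ideals are equal.

For (ii), the Lie algebra of a $\mathrm{PV}$-group spans the derivations of the $\mathrm{PV}$-extension over its base field. So the two transcendence degrees are the dimensions of the spaces of $N$-jets of the selected entries of $YX$, where $PX=0$ and scalars are extended to contain the Taylor coefficients of $Y$, at $\eta$ and at $c$ respectively. Apply Lemma~\ref{jets} over $\cR=C[t,1/f][[x-x_0]]$, taking for $C'$ algebraic closures of $F((x-x_0))$ and of $C((x-x_0))$. The dimensions agree for all $N$ whenever the series $D(x,c)$ is nonzero, and this holds for almost all $c$.
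\end{proof}

\begin{cor}\label{contiguous}
Suppose that the exponents lie in $C+\sum_i\mathbb Qt_i$, and that each shift $t_i\mapsto t_i+1$ takes \eqref{system} to its gauge transform by some $S_i\in\GL_n(K)$. Let $c$ be any non-resonant, non-degenerate point such that $A$ and the $S_i^{\pm1}$ are defined at every point of $c+\mathbb N^m$. Then \eqref{defect} holds at $c$.
\end{cor}

\begin{proof}
For $k\in\mathbb N^m$, the Taylor expansions of the system at $c$ and $c+k$ are gauge equivalent. Hence $d_N(c+k)=d_N(c)$ for all $N$, and $c+k$ is non-degenerate. If $q$ is a common denominator for the slopes of the exponents, the points of $c+q\mathbb N^m$ are also non-resonant. They are Zariski-dense, so Theorem~\ref{main}(ii) applies to one of them.
\end{proof}

For example, consider a direct sum of generalized hypergeometric systems whose parameters are affine functions of $t$ with integer slopes. The hypotheses on the exponents and on the $S_i$ hold whenever each summand is irreducible at $c$ (see \cite[\S3.2]{Kat}).

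\begin{cor}\label{values}
Let $C=\Qb$ and suppose that \eqref{defect} holds at $c$. Suppose that the expansion of \eqref{system} at $c$ has a fundamental matrix $\Phi(x,t)x^{\Lambda(t)}$, where $\Lambda$ is diagonal, $\Lambda(c)$ is rational, and the entries of every $\partial^\alpha\Phi(x,c)$ are $E$-functions. If $\xi\in\Qb^\times$ and $A$ is regular at $(\xi,c)$, then
\[\trdeg_{\Qb}\Qb\bigl(\partial^\alpha\Phi(\xi,c):|\alpha|\le N\bigr)=d_N-d_0+d_0(c)-\epsilon_N.\]
Here $\epsilon_N=1$ if $\log x$ belongs to the $\mathrm{PV}$-extension $L_N$ of the specialized $N$th prolongation, and $\epsilon_N=0$ otherwise.
\end{cor}

\begin{proof}
Let $M_N$ be generated over $\Qb(x)$ by the entries of the $\partial^\alpha\Phi(x,c)$ with $|\alpha|\le N$. These satisfy a homogeneous linear system over $\Qb(x)$ that is regular at $\xi$. By the Siegel-Shidlovskii theorem \cite{Shd}, their values at $\xi$ have transcendence degree $\trdeg_{\Qb(x)}M_N$. The fields $M_N(\log x)$ and $L_N(\log x)$ have the same algebraic closure. Moreover, $\log x$ is transcendental over $M_N$, whose elements are meromorphic on $\mathbb C$. So $\trdeg_{\Qb(x)}M_N=d_N(c)-\epsilon_N$.
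\end{proof}

It remains to prove the lemmas invoked above. The first is the standard description of the formal solutions of a linear system, with attention to denominators. Let $\cR$ be a $\Pi$-domain containing $C[t]$. A \emph{point} of $\cR$ is a $\Pi$-homomorphism of $C[t]$-algebras $\varphi:\cR\to C'[[t-c]]$, where $C'$ is any algebraically closed extension of $C$ and $c\in(C')^m$.

\begin{lem}\label{jets}
Let $P'$ and $Q$ be matrices over $\cR[\Pi]$ with $k$ columns each. There is a nonzero $D\in\cR$ such that, for every $N$, the space of $N$-jets of
\[\mathcal S_\varphi:=\{Q^\varphi y\mid y\in C'[[t-c]]^k,\ (P')^\varphi y=0\}\]
has the same dimension over $C'$ for all points $\varphi$ such that $\varphi(D)$ is a unit.
\end{lem}

\begin{proof}
Consider the system $P'y=0$, $z=Qy$. Choose a ranking that is orderly on each of the two groups of unknowns, and puts all derivatives of $y$ above all derivatives of $z$. Take a monic Gr\"obner basis of the system over $\mathrm{Frac}(\cR)[\Pi]$. Call a derivative \emph{parametric} if it is not a derivative of a leader. Choose $D$ so that the basis is defined over $\cR_D:=\cR[1/D]$ and generates the same $\cR_D[\Pi]$-module as the given equations.

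Let $\mathcal M$ be the quotient by this module. By division, the parametric derivatives span $\mathcal M$ over $\cR_D$. They are independent over $\mathrm{Frac}(\cR)$, so they form a basis. Also, each derivative of $z$ of order at most $N$ is a combination of parametric derivatives of $z$ of order at most $N$.

By Taylor's formula, formal solutions at $\varphi$ correspond to $\cR_D$-linear maps $\mathcal M\to C'$, where $a\in\cR_D$ acts on $C'$ by $\varphi(a)(c)$. Hence the values at $c$ of the parametric derivatives of $z$ of order at most $N$ are coordinates on the $N$-jets of $\mathcal S_\varphi$.
\end{proof}

We next describe $U_N:=R_u(G_N)$ over $\bar F$ in terms of inhomogeneous equations. Write $G_N=R\ltimes U_N$ with $R$ reductive. The semisimple module $U_N^\ab$ is a subquotient of $\gl_n(\bar F[\tau]/(\tau)^{N+1})$, whose composition factors are the $W_i$. Therefore
\begin{equation}\label{uab}U_N^\ab\simeq\bigoplus_iW_i^{k_i}.\end{equation}
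Each of the projections $U_N\to W_i$ extends to a cocycle $z_{ij}:G_N\to W_i$, for $1\le j\le k_i$, by $z_{ij}(ug):=z_{ij}(u)$ for $u\in U_N$ and $g\in R$. This cocycle defines an extension of the trivial module by $W_i$.

Let $\mathcal X$ be the complement of the poles of $A$ in the affine line over $\bar F$. Every $G_N$-module corresponds to a connection on $\mathcal X$. So these extensions correspond to systems
\begin{equation}\label{inhom}\delta_xy=B_iy+b_{ij}\end{equation}
with coefficients in $\bar F[\mathcal X]$, where $B_i$ corresponds to $W_i$. For constants $\mu_j$, the system
\begin{equation}\label{combination}\delta_xy=B_iy+\textstyle\sum_j\mu_jb_{ij}\end{equation}
has a rational solution if and only if $\sum_j\mu_jz_{ij}$ is a coboundary. Coboundaries vanish on $U_N$. Hence \emph{\eqref{combination} has no solution over $\bar F(x)$ unless $\mu=0$.}

\begin{lem}\label{fg}
There is an $N_1$ such that any elements of $\h_\eta$ whose $N_1$-jets span $\Lie G_{N_1}\otimes\bar F$ generate a dense Lie subalgebra of $\h_\eta$.
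\end{lem}

\begin{proof}
For fixed $i$, the $b_{ij}$ are linearly independent in the cokernel of $\delta_x-B_i$ on $\bar F[\mathcal X]^{\dim W_i}$. This cokernel is the first de Rham cohomology group of a connection on a curve, so it is finite-dimensional \cite[\S II.6]{Del}. It does not depend on $N$. Hence the $k_i$ are bounded, and there is an $N_1$ such that $U_N^\ab\to U_{N_1}^\ab$ is an isomorphism for all $N\ge N_1$.

Suppose that a subalgebra of $\Lie G_N$ maps onto $\Lie G_{N_1}$. Since $U_N$ is the preimage of $U_{N_1}$, its intersection with $\Lie U_N$ maps onto $U_N^\ab$. So it contains $\Lie U_N$, and therefore equals $\Lie G_N$. We conclude by \eqref{generic}.
\end{proof}

The next lemma is the central step. It transfers this finiteness property from the generic point to almost all points, with a single bound.

\begin{lem}\label{uniform}
There is an $N_0$ such that, for almost all $c$, no proper closed Lie subalgebra of $\h_c$ has the same $N_0$-jets as $\h_c$.
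\end{lem}

\begin{proof}
\emph{Step 1: a universal tuple.} By the proof of Lemma~\ref{jets} with $P'=P$ and $Q=1$, the module $\mathcal M$ presented by $P$ is free over some $C[t,1/f]$, with the parametric derivatives as a basis. Let $r:=d_{N_1}$, and let $\cR$ be the symmetric algebra of $\mathcal M^r$ over $C[t,1/f]$. It is a $\Pi$-domain, and it carries universal solutions $X_1,\dots,X_r\in\gl_n(\cR)$ of $PX=0$. Its points at $c$ are the $r$-tuples of formal solutions at $c$.

For a point $\varphi$, let $\mathfrak a_\varphi$ be the closure of the Lie $C'$-algebra generated by the $\varphi(X_i)$. We claim that there is a nonzero $D\in\cR$ such that
\begin{equation}\label{claim}
\begin{gathered}
\text{for each $N$, the dimension of the space of $N$-jets of $\mathfrak a_\varphi$}\\
\text{is the same for all points $\varphi$ such that $\varphi(D)$ is a unit.}
\end{gathered}
\end{equation}

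\emph{Step 2: Shirshov's theorem.} The operators $\operatorname{ad}X_i$ are $n^2\times n^2$ matrices over a commutative ring, so the associative $C$-algebra they generate satisfies a polynomial identity. For a finitely generated algebra with a polynomial identity, Shirshov's height theorem \cite{Shi} gives an integer $h$ and a finite set $\mathcal W$ of words in the generators such that the algebra is spanned by the products $w_1^{k_1}\cdots w_h^{k_h}$, with $w_i\in\mathcal W$ and $k_i\ge0$.

The Lie algebra generated by the $X_i$ is obtained by applying this algebra to the $X_j$. It is therefore the sum of the images of the finitely many linear maps
\[\Psi_{w,j}:C[u_1,\dots,u_h]\to\gl_n(\cR),\qquad u_1^{k_1}\cdots u_h^{k_h}\mapsto w_1^{k_1}\cdots w_h^{k_h}X_j,\]
for $w\in\mathcal W^h$ and $1\le j\le r$. The spanning relations have coefficients in $C$, so this description remains valid at every point.

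\emph{Step 3: eigenvalues.} Over a finite extension of $\mathrm{Frac}(\cR)$, each $w\in\mathcal W$ has a Jordan decomposition $w=\sum_\lambda(\lambda+\nu_{w})\pi_{w,\lambda}$. Here $\lambda$ runs over the distinct eigenvalues, the $\pi_{w,\lambda}$ are the spectral projections, and $\nu_w$ is nilpotent. Put $e:=hn^2$. Expanding each power of each $w_i$ gives
\begin{equation}\label{spectral}
\Psi_{w,j}(p)=\sum_{\lambda}\sum_{|\alpha|\le e}(\partial_u^\alpha p)(\lambda)\,v_{\lambda,\alpha},
\end{equation}
where $\lambda=(\lambda_1,\dots,\lambda_h)$ now runs over tuples of eigenvalues of $w_1,\dots,w_h$, and
\[v_{\lambda,\alpha}:=\tfrac1{\alpha!}\,\nu_{w_1}^{\alpha_1}\pi_{w_1,\lambda_1}\cdots\nu_{w_h}^{\alpha_h}\pi_{w_h,\lambda_h}X_j.\]

For suitable $D$, all these data lie in a domain $\cR'=\cR_D[\theta]$, where $\theta$ is a primitive element whose minimal polynomial has coefficients in $\cR_D$ and unit discriminant. The derivations extend to $\cR'$. By Hensel's lemma, every point of $\cR_D$ extends to a point of $\cR'$. Any nonzero element of $\cR'$ can be made a unit by enlarging $D$, since it divides its norm. We may therefore assume that:
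\begin{enumerate}
\item[(a)] differences of distinct eigenvalues of each $w\in\mathcal W$ are units;
\item[(b)] for each tuple $\lambda$, if the Jacobian matrix $(\partial_k\lambda_i)$ has rank $\kappa$, then one of its $\kappa\times\kappa$ minors is a unit.
\end{enumerate}

Fix a point $\varphi$ of $\cR'$, and omit it from the notation for $\lambda$ and $v_{\lambda,\alpha}$. By (a), the points $\lambda(c)\in(C')^h$ occurring in \eqref{spectral} are distinct. By the Chinese remainder theorem, $C'[u]$ is dense in $\prod_\lambda C'[[u-\lambda(c)]]$. Formula \eqref{spectral} extends continuously to this product. A continuous linear map between linearly compact spaces has closed image. Hence $\mathfrak a_\varphi$ is the sum, over all $w$, $j$ and $\lambda$, of the spaces
\begin{equation}\label{pieces}
\Bigl\{\sum_{|\alpha|\le e}(\partial_u^\alpha p)(\lambda)\,v_{\lambda,\alpha}\ \Big|\ p\in C'[[u-\lambda(c)]]\Bigr\}.
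\end{equation}

\emph{Step 4: differential equations.} We use a formal version of Whitney's extension theorem. Let $\varepsilon_i$ denote the unit multi-indices. A family $(y_\alpha)_{|\alpha|\le e}$ in $C'[[t-c]]$ has the form $y_\alpha=(\partial_u^\alpha p)(\lambda)$ if and only if it extends to a family $(y_\alpha)_{|\alpha|\le e+1}$ such that
\begin{equation}\label{whitney}
\partial_ky_\alpha=\sum_{i=1}^h(\partial_k\lambda_i)\,y_{\alpha+\varepsilon_i}\qquad(|\alpha|\le e,\ 1\le k\le m).
\end{equation}
Necessity is the chain rule. For sufficiency, put $\mathbf y:=\sum y_\alpha(u-\lambda)^\alpha/\alpha!$, and let $\mathfrak j$ be the ideal generated by the $u_i-\lambda_i$ in $C'[[t-c,u-\lambda(c)]]$. Then \eqref{whitney} says that $\partial_k\mathbf y\in\mathfrak j^{e+1}$ for all $k$. The desired conclusion says that $\mathbf y\equiv p(u)$ modulo $\mathfrak j^{e+1}$. Both statements are invariant under formal changes of coordinates in $t$ and in $u$.

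By (b) and the constant rank theorem, we may thus assume that $c=0$ and $\lambda=(t_1,\dots,t_\kappa,0,\dots,0)$. Then \eqref{whitney} says, for $|\alpha|\le e$, that $y_\alpha$ depends only on $t_1,\dots,t_\kappa$ and that $y_{\alpha+\varepsilon_k}=\partial_ky_\alpha$ for $k\le\kappa$. So we can take
\[p:=\sum_{\substack{|\beta|\le e\\ \beta_1=\dots=\beta_\kappa=0}}y_\beta(u_1,\dots,u_\kappa)\,\frac{u^\beta}{\beta!}.\]

Let $P'$ be the direct sum of the systems \eqref{whitney} over all $w$, $j$ and $\lambda$. Let $Q$ be the sum of the corresponding expressions $\sum_{|\alpha|\le e} y_\alpha v_{\lambda,\alpha}$. These are matrices over $\cR'[\Pi]$ that do not depend on $\varphi$, and $\mathfrak a_\varphi=\mathcal S_\varphi$ by \eqref{pieces}. After enlarging $D$ again, Lemma~\ref{jets} proves \eqref{claim}.

\emph{Step 5: comparison with the generic point.} Each $X_i$ has exactly $r$ parametric derivatives of order at most $N_1$. Multiply $D$ by the determinant of the resulting $r\times r$ matrix. Now $D$ is a nonzero polynomial over $C[t,1/f]$ in finitely many parametric derivatives. Let $N_0$ bound their orders.

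There is a point $\varphi$ at $\eta$ such that $\varphi(D)$ is a unit. For this point $\mathfrak a_\varphi=\h_\eta$, by Lemma~\ref{fg}. So the common dimension in \eqref{claim} is $d_N$.

For almost all $c$, the polynomial $D$ remains nonzero at $t=c$. Let $\mathfrak a\subseteq\h_c$ be a closed subalgebra with the same $N_0$-jets as $\h_c$. The values at $c$ of the parametric derivatives of order at most $N_0$ can be prescribed arbitrarily within $\mathfrak a$. So there is a point $\varphi$ at $c$ with all $\varphi(X_i)\in\mathfrak a$ and $\varphi(D)$ a unit. Then $\mathfrak a_\varphi\subseteq\mathfrak a\subseteq\h_c$, and the $N$-jets of both $\mathfrak a_\varphi$ and $\h_c$ have dimension $d_N$ for every $N$. Since $\mathfrak a$ is closed, $\mathfrak a=\h_c$.
\end{proof}

\begin{lem}[cf.~{\cite[\S10.6]{Ser}}]\label{frattini}
Let $N_0$ be as in Lemma~\ref{uniform}. For almost all $c$, if $\Gamma_{N_0,c}\supseteq R_u(H_{N_0,c})$, then $\Gamma_c\supseteq R_u(H_c)$.
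\end{lem}

\begin{proof}
Let $c$ be as in Lemma~\ref{uniform}, and let $N\ge N_0$. Write $H_{N,c}=R\ltimes U$ with $U=R_u(H_{N,c})$, and let $J\subseteq U$ be the kernel of $H_{N,c}\to H_{N_0,c}$. Choose an $R$-stable complement to the image of $J$ in $U^\ab$, and let $U'$ be its preimage in $U$. Then $RU'$ maps onto $H_{N_0,c}$. Lemma~\ref{uniform}, applied to the preimage of $\Lie(RU')$ in $\h_c$, gives $U'=U$. Hence $J\subseteq[U,U]$.

By hypothesis, $\Gamma_{N,c}\cap U$ maps onto $U/J$. So it maps onto $U^\ab$, and equals $U$. This holds for all $N\ge N_0$.
\end{proof}

The last two lemmas concern a fixed order.

\begin{lem}\label{finitelevel}
Fix $N$. For almost all $c$, if $c$ is non-resonant and non-degenerate, then $R_u(\Gamma_{N,c})=R_u(H_{N,c})$.
\end{lem}

\begin{proof}
We first show that, for almost all non-resonant $c$, the specialization of \eqref{combination} has no solution over $C(x)$ with $0\ne\mu\in C^{k_i}$. A cyclic vector transforms \eqref{combination} into a scalar equation $Ly=\sum_j\mu_jb_j$, with $L\in\bar F[x][\delta_x]$ and $b_j\in\bar F[x]$. Let $a$ be $\infty$ or a root of the leading coefficient of $L$, and let $z$ be the usual local coordinate at $a$. Then
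\[Lz^k=\chi_a(k)z^{k+k_a}+\text{higher order terms},\]
where $k_a$ is an integer and the roots of the indicial polynomial $\chi_a$ represent exponents. For almost all $c$, the points $a$ stay distinct and each $\chi_a$ keeps its degree.

Suppose that a rational solution at $c$ has order $k$ at $a(c)$. Either $k+k_a$ is at least the minimal order of the $b_j$ at $a$, or $k$ is the value at $c$ of a root of $\chi_a$. In the second case that root is constant, by non-resonance. In both cases $k$ is bounded below independently of $c$ and $\mu$. The solution has no other poles. So the equation becomes a fixed finite linear system in $\mu$ and the coefficients of a numerator of $y$. All its solutions over $\bar F$ have $\mu=0$. Hence the same is true for almost all $c$.

Now write $G:=G_N$, $U:=U_N$ and $\Gamma:=\Gamma_{N,c}$. Apply Lemma~\ref{inclusion} to the direct sum of the $N$th prolongation and the systems \eqref{inhom}, made homogeneous. For almost all $c$ we get $\Gamma\subseteq G_c$, and $\Gamma$ acts on the solutions of the specialized systems \eqref{inhom} through the specialized cocycles $z_{ij}$. The isomorphism \eqref{uab} also specializes. Moreover, a basis of $I_N$ is a combination of the rows of $P$, so $\Lie H_{N,c}\subseteq\Lie G_c$ for almost all $c$. Both have dimension $d_N$. Hence $H_{N,c}$ and $G_c$ have the same identity component.

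Let $V$ be the direct sum of the composition factors of the $G_0$-module $\bar F^n$. Then $U$ is the kernel of the action of $G$ on $V$, and $\operatorname{End}V$ is a direct sum of copies of the $W_i$. Both facts specialize. By non-degeneracy, the subgroups $G_c/U_c$ and $\Gamma/(\Gamma\cap U_c)$ of $\GL(V_c)$ act semisimply on $\operatorname{End}V_c$. Their unipotent radicals therefore consist of scalars, so both groups are reductive. Thus $R_u(H_{N,c})=U_c$ and $R_u(\Gamma)=\Gamma\cap U_c$.

Suppose that $\Gamma\cap U_c\ne U_c$. Then its image in $U_c^\ab=\bigoplus_iW_{i,c}^{k_i}$ is a proper $\Gamma$-submodule. By non-degeneracy and Schur's lemma, there are $i$ and $0\ne\mu\in C^{k_i}$ such that $\sum_j\mu_jz_{ij}$ vanishes on $\Gamma\cap U_c$. This cocycle of $\Gamma$ factors through a reductive group, so it is a coboundary. Then the specialization of \eqref{combination} has a rational solution, which is a contradiction.
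\end{proof}

\begin{lem}[cf.~\cite{Sin}]\label{degenerate}
There is a finite set $\mathcal E_0\subset\bar F\setminus C$ such that, for almost all $c$, each of the following conditions implies that $c$ is non-degenerate: {\rm(a)} $\Gamma_{0,c}=G_{0,c}$; {\rm(b)} $\rho(c)\notin\mathbb Z$ for all $\rho\in\mathcal E_0$.
\end{lem}

\begin{proof}
Let $W:=\bigoplus_iW_i$. It suffices to show that every $\Gamma_{0,c}$-stable subspace of $W_c$ is a sum of some of the $W_{i,c}$. By the density theorem, finitely many elements $g_k\in G_0(\bar F)$ span $\prod_i\operatorname{End}W_i$. The same holds for the $g_k(c)\in G_{0,c}$ for almost all $c$. This settles (a). It also reduces (b) to showing that every $\Gamma_{0,c}$-stable line in the exterior algebra $\bigwedge W_c$ is stable under the $g_k(c)$.

Represent the system corresponding to $\bigwedge W$ by a scalar operator $L$, using a vector that is cyclic at $x_0$. A stable line is spanned by a solution $y$ of $L_c$ with $\delta_xy/y\in C(x)$. The Newton polygon method lists the possible polar parts of such a logarithmic derivative at the singular points \cite[\S4.1]{vdPS}. Keeping all possible residues, we get finitely many $u\in\bar F(x)$ such that each exponential solution of $L$ is $p\exp\int u$ for one of these $u$ and a polynomial $p$. The method uses finitely many field operations, root extractions and zero tests. So for almost all $c$ the specialized list has the same property for $L_c$.

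Thus $y=p\exp\int u(x,c)$, and $\deg p$ is, up to sign, the value at $c$ of a root of the indicial polynomial at $\infty$ of the twisted operator $L(\delta_x+u)$. Let $\mathcal E_0$ consist of the non-constant roots of these polynomials and their conjugates over $F$. Under (b), $\deg p$ is bounded independently of $c$. By linear algebra, for almost all such $c$, the polynomial $p$ is the specialization of a polynomial solution of $L(\delta_x+u)$. So our line is the specialization of a $G_0$-stable line, and is stable under the $g_k(c)$.
\end{proof}

\section{Examples}\label{examples}

\subsection{A non-reductive equation}
The second-order equation treated in \cite[\S4]{Arr} has the solutions $y_1=x^{t_1t_2-1}e^{-x}$ and $y_1\int y_1^{-2}$. The group $H$ computed there has $d_0=2$, and $d_N=N+3$ for $N\ge1$. The $W_i$ correspond to $1$ and $y_1^{\pm2}$, so every $c$ is non-degenerate. The non-constant exponents are $\pm2t_1t_2$, and $y_1(x,c)$ is always transcendental. Theorem~\ref{main} gives $\Gamma_c=H_c$ for almost all $c$ with $2c_1c_2\notin\mathbb Z$.

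If instead $2-2c_1c_2$ is a non-negative integer, then $\int y_1^{-2}$ belongs to $C(x,y_1)$, and $\Gamma_{0,c}$ is a torus. So the unipotent radical fails to specialize on infinitely many curves.

\subsection{The equations of Gauss and Bessel}
For the Gauss hypergeometric equation with its three parameters, $H$ contains $\mathrm{SL}_2$ \cite{BCD}. The Wronskian contributes itself, $\log x$ and $\log(1-x)$. Hence $d_0=4$, and $d_N=3\binom{N+3}{3}+3$ for $N\ge1$. Let $c\in\mathbb Q^3$ be a point at which the projective monodromy is tetrahedral, octahedral or icosahedral. All solutions are then algebraic, so $d_0(c)=0$. These groups act irreducibly on $\mathfrak{sl}_2$, and no exponent difference is an integer. Corollary~\ref{contiguous} gives
\[d_N(c)=3\tbinom{N+3}{3}-1\qquad(N\ge1).\]

For Bessel's equation of order $t$, we have $H=\mathrm{SL}_2$ (see \cite{HMO}), so $d_N=3(N+1)$. The contiguity matrix is invertible for every value of $t$, and $\Gamma_{0,c}=\mathrm{SL}_2$ unless $c\in\frac12+\mathbb Z$. Corollary~\ref{contiguous} gives $d_N(c)=3(N+1)$ whenever $2c\notin\mathbb Z$.

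The equation depends only on $t^2$. For $c\in\mathbb Z$ we therefore have $d_N(c)=d_N(0)\le3(\lfloor N/2\rfloor+1)$, although the $\mathrm{PV}$-group is preserved. Hence non-resonance cannot be omitted from Theorem~\ref{main}(ii) or (iii). Bessel's equation of order $t^2+\frac13$, at $c=0$, shows that the hypersurface cannot be omitted either.

\subsection{Exceptional points}
Our last construction uses the encoding of counter machines by piecewise linear maps, due to Minsky \cite{Min} and Conway \cite{Con}.

\begin{prop}
Let $m=1$ and $x_0=1$. No algorithm decides, given $A\in\gl_n(\mathbb Q(x,t))$ regular at $(x,t)=(1,0)$ and an entry $y$ of $Y$, whether the functions $\partial_t^ky(x,0)$, for $k\ge0$, are algebraically independent over $\Qb(x)$.
\end{prop}

\begin{proof}
It is undecidable whether a counter machine started with empty counters halts \cite{Min}. Given a machine with at least two states, assign distinct odd primes to its states and counters. Encode a configuration by the product of the prime of its state, the counter primes raised to their contents, and $2$ raised to the elapsed time. Let $p$ be the product of all these primes.

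One step of the machine is then a partial map $T(k)=a_rk$, defined for $k\equiv r\pmod p$ with $r$ in a set $S\subseteq\{1,\dots,p-1\}$, where $a_r\in\mathbb Q_{>0}$. It raises the $2$-adic valuation by one. The machine halts if and only if the orbit of the initial code $k_0$ is finite.

In indeterminates $z_k$, define $\ell_0:=z_{k_0}$. For $k\ge1$, define $\ell_k:=z_k-z_{T(k)}$ if $T(k)$ is defined, and $\ell_k:=z_k$ otherwise. The $\ell_k$ with $k\ge1$ are linearly independent, as one sees by considering an index of minimal $2$-adic valuation in a relation. If the orbit of $k_0$ is finite, then $\ell_0$ is the sum of the $\ell_k$ along it. If not, set $z_k=1$ when $k$ has infinite orbit and $z_k=0$ otherwise; this annihilates every $\ell_k$ except $\ell_0$. So the $\ell_k$, for $k\ge0$, are linearly independent if and only if the machine does not halt.

Let $M>k_0$ be a common multiple of the integers $a_rp$. For $0\le\nu<M$, define functions $z_k(x)$ by
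\[g_\nu(x,t):=\int_1^x\frac{v^t\,dv}{v+\nu+1}=\sum_{i\ge0}z_{Mi+\nu}(x)\,t^i.\]
These functions are algebraically independent over $\mathbb C(x,\log x)$. Otherwise, by the Kolchin-Ostrowski theorem \cite{Kol}, a nontrivial combination $\sum\mu_{i\nu}z_{Mi+\nu}$ with constant coefficients would lie in that field. Its derivative would have zero residue at $-\nu-1$. So $\sum_i\mu_{i\nu}\log^i(-\nu-1)/i!=0$ for every branch of the logarithm, which forces $\mu=0$.

Hence the Taylor coefficients of $y:=\sum_k\ell_kt^k$ are algebraically independent if and only if the machine does not halt. On the other hand,
\[y=g_{k_0}(x,0)-g_0(x,0)+\sum_\nu t^\nu g_\nu(x,t^M)-\sum_{r\in S}\ \sum_{\nu\equiv a_rr\ (\mathrm{mod}\ a_rp)}t^{\nu/a_r}g_\nu(x,t^{M/a_r}),\]
where all the exponents of $t$ are non-negative integers. So $\delta_xy$ is a $\mathbb Q(x)[t]$-linear combination of $1$ and finitely many functions $x^{t^q}$. These functions and $y$ form a solution vector of a system that can be computed from the machine. Its value at $x=1$ is a nonzero constant vector. After a constant change of basis that keeps $y$ as a coordinate, it is a column of $Y$.
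\end{proof}

\end{document}
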